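\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Ci}{C^\infty}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\Ch}{\mathsf{Ch}}
\newcommand{\So}{\mathsf{So}}
\newcommand{\Fr}{\mathsf{Fr}}
\newcommand{\Sm}{\mathsf{Sm}}
\newcommand{\Si}{\mathsf{Si}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\two}{\mathbf{2}}
\newcommand{\ind}{\mathbf{I}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lip}{Lip}

\title{Embeddings Between Categories of Smooth Spaces}
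\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Stacey showed that no two of the categories of Chen, Fr\"olicher, Sikorski, Smith, and Souriau spaces are equivalent.
We determine, for each ordered pair of them, whether the first is equivalent to a full subcategory of the second, to a reflective one, and to a coreflective one.
The functors are arbitrary.
One embedding is new: Chen spaces embed in Souriau's diffeological spaces by a functor preserving finite limits, although no such embedding has an adjoint.
Embeddings with an adjoint on a given side are unique, except in one case, where we construct a second.
We also settle Stacey's conjecture that the real line is determined by its monoid of smooth self-maps.
It holds for Smith spaces and fails for Chen, Sikorski, and Souriau spaces.
\end{abstract}

\maketitle

\section{Introduction}

Our aim is to decide which of the standard categories of smooth spaces contain copies of which others.
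We consider the five categories compared by Stacey in \cite{St}: those of Chen \cite{Ch}, Fr\"olicher \cite{Fr}, Sikorski \cite{Si}, Smith \cite{Sm}, and Souriau \cite{So}.
We denote them by $\Ch$, $\Fr$, $\Si$, $\Sm$, and $\So$.

Stacey constructs functors between these categories which preserve manifolds, and finds all of their adjoints.
He then admits \emph{contrived} functors, which may treat manifolds in any way at all, and proves that even so no two of the categories are equivalent.
The natural functors have been studied further since.
Karshon and Watts \cite{KW} identify $\So$ with an explicit full subcategory of $\Ch$, and Batubenge, Karshon, and Watts \cite{BKW} describe $\Fr$ inside $\So$ and inside Sikorski's category.
For contrived functors, Stacey's theorem is the strongest result that we know of.

Two inequivalent categories may each contain the other, so that theorem leaves three questions open.
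By an \emph{embedding} we mean any full and faithful functor.
It is \emph{reflective} if it has a left adjoint and \emph{coreflective} if it has a right adjoint.
\begin{enumerate}
\item Between which of the categories is there an embedding?
\item When can the embedding be made reflective, or coreflective?
\item When it can, is it unique?
\end{enumerate}

The first two are answered by Table~\ref{tab}.

\begin{table}[ht]
\begin{tabular}{l|ccccc}
from $\backslash$ to & Fr\"olicher & Souriau & Chen & Smith & Sikorski \\ \hline
Fr\"olicher & & R & R & E & E \\
Souriau & -- & & R, C & -- & -- \\
Chen & -- & E & & -- & -- \\
Smith & -- & -- & -- & & C \\
Sikorski & -- & -- & -- & -- &
\end{tabular}
\medskip
\caption{The embeddings between the categories}
\label{tab}
\end{table}

\begin{theorem}\label{thm:table}
Let $\A$ and $\B$ be two different categories among the five.
There is an embedding $\A\to\B$ if and only if the entry of Table~\ref{tab} is not a dash.
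There is a reflective one if and only if the entry contains \textup{R}, and a coreflective one if and only if it contains \textup{C}.
The embedding of $\Ch$ in $\So$ can be chosen to preserve finite limits.
\end{theorem}

Of any two of the categories, at least one has no reflective embedding in the other, so this contains Stacey's theorem.
The existence statements are his, except for the embedding of $\Ch$ in $\So$.
That embedding is the surprise: Chen's spaces, usually regarded as the more general notion, form a full subcategory of Souriau's.

The third question has the following answer.

\begin{theorem}\label{thm:unique}
Up to natural isomorphism there is exactly one reflective embedding in each of the cases $\Fr\to\So$, $\Fr\to\Ch$, and $\So\to\Ch$, and exactly one coreflective embedding $\Sm\to\Si$.
There is more than one coreflective embedding $\So\to\Ch$.
\end{theorem}

Much depends on where an embedding can send the real line.
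Stacey calls an object a \emph{pseudo-$\R$} if its underlying set is $\R$, with the usual topology in the cases of $\Sm$ and $\Si$, and its endomorphisms are exactly the smooth maps.
He proves that $\Fr$ has only the standard one, and conjectures the same for the other four categories \cite[\S8]{St}.

\begin{theorem}\label{thm:line}
The only pseudo-$\R$ in $\Sm$ is the standard one.
Each of $\Ch$, $\So$, and $\Si$ contains a pseudo-$\R$ which is not isomorphic to the standard one.
\end{theorem}

\medskip

The paper runs as follows.
Section~\ref{sec:cats} recalls the categories and the known functors.
Section~\ref{sec:functors} collects what every embedding must preserve.
The invariants used there (the point, the two-point set, and the line) are those of \cite[\S8]{St}.
Section~\ref{sec:general} embeds a large class of categories, including $\Ch$, in $\So$.
Section~\ref{sec:diff} accounts for the dashes in the table, and Section~\ref{sec:adj} for the adjoints and their uniqueness.
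Section~\ref{sec:contrived} constructs the second coreflective embedding, and Section~\ref{sec:line} completes the proof of Theorem~\ref{thm:line}.
Many authors require a Sikorski space to carry the topology induced by its functions, and Section~\ref{sec:top} gives the table for that convention.

We use Chen's 1977 definition throughout and do not treat his earlier ones.
We assume the axiom of choice, and write $\cc$ for the cardinality of $\R$.

\section{Categories of Smooth Spaces}\label{sec:cats}

A map between convex or open subsets of Euclidean spaces is \emph{smooth} if it takes smooth curves to smooth curves.
For open sets this is the usual notion, by Boman's theorem \cite{Bo}.
For convex sets it is the notion used in \cite{St,KW}.

A \emph{Chen space} is a set $X$ with a family of maps, called \emph{plots}, from convex subsets of Euclidean spaces to $X$.
The family contains the constant maps, is closed under precomposition with smooth maps, and contains every map which is locally a plot.
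A \emph{Souriau space}, or \emph{diffeological space}, is defined in the same way using open sets in place of convex ones.
Morphisms take plots to plots.

A \emph{Fr\"olicher space} is a set $X$ with a set of maps $\R\to X$ and a set of maps $X\to\R$, each consisting of all the maps whose composite with every member of the other is smooth.
Morphisms preserve these sets.

A \emph{Sikorski space} is a topological space $X$ with a non-empty set $\F$ of continuous real functions.
The set $\F$ contains $g(f_1,\dots,f_k)$ whenever $f_i\in\F$ and $g\in\Ci(\R^k)$, and contains every function which locally agrees with members of $\F$.
It is a \emph{Smith space} if $\F$ contains every continuous $g$ with the following property: $g\phi$ is smooth for each continuous $\phi\colon U\to X$, with $U$ open in a Euclidean space, such that $f\phi$ is smooth for all $f\in\F$.
Morphisms are the continuous maps that pull $\F$ back into $\F$, as in \cite[\S3]{St}.
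We write $\Si_0$ for the full subcategory of $\Si$ on the spaces whose topology is the one induced by $\F$.

In each of these six categories $\R$ denotes the standard line.
A \emph{curve} of $X$ is a morphism $\R\to X$, and a \emph{function} on $X$ is a morphism $X\to\R$.
Constant maps are morphisms, initial and final structures exist, and limits and colimits are formed by putting these structures on the limits and colimits of sets.
An object is \emph{discrete} if every map out of it is a morphism, and \emph{indiscrete} if every map into it is.
We write $\two$ and $\ind$ for the discrete and indiscrete objects on $\{0,1\}$.
We shall use the following routine facts without comment.
\begin{itemize}
\item In $\Ch$ and $\So$, a plot for a final structure is a map which, near each point, is constant or lifts to a plot of one of the sources.
\item In $\Ch$, $\So$, and $\Fr$, an object with only constant curves is discrete.
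\item In $\Sm$ and $\Si$, initial and final structures carry the initial and final topologies. Subspaces in $\Si_0$ also carry the subspace topology. The functions on a subspace in $\Si$ or $\Si_0$ are those that extend locally.
\item In $\Sm$, $\Si$, and $\Si_0$, an object is discrete, or indiscrete, if its topology is.
\item A topological space with all its continuous functions is a Smith space. Every Smith space with only constant curves is of this form.
\end{itemize}

We take the following embeddings from \cite[\S5]{St}.
There is a reflective embedding $\Fr\to\So$, for which the plots of $X$ are the Fr\"olicher morphisms $U\to X$.
There is a reflective embedding $E^+\colon\So\to\Ch$, for which the plots of $X$ are the Souriau morphisms $C\to X$.
There is a coreflective embedding $E^-\colon\So\to\Ch$, for which they are the maps that locally factor smoothly through plots of $X$.
Giving a Fr\"olicher space the topology induced by its functions defines an embedding $\Fr\to\Sm$, which lands in $\Si_0$.
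Finally, the inclusion $\Sm\to\Si$ is coreflective.
These and their composites give all the existence statements in Table~\ref{tab} except the one for $\Ch\to\So$.

\section{Functors}\label{sec:functors}

In this section $F\colon\A\to\B$ is an embedding between two of the six categories, possibly the same one.

\subsection{Sets and Topologies}

A functor is \emph{set-preserving} if it changes neither underlying sets nor underlying maps.

\begin{lemma}
The embedding $F$ is isomorphic to exactly one set-preserving embedding.
\end{lemma}

\begin{proof}
Let $1$ be the one-point space.
Then $F1$ has only one endomorphism, so it has at most one point.
It is not empty, as there is no morphism $F1\to F\emptyset$.
Hence $\Hom(1,X)\cong\Hom(F1,FX)$ is a natural bijection between the underlying sets of $X$ and $FX$, and we transport the structure along it.
A natural isomorphism between set-preserving functors commutes with the maps from $1$, so it is the identity.
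\end{proof}

From now on all embeddings are set-preserving.
Thus a map is a morphism $X\to Y$ if and only if it is a morphism $FX\to FY$.
In particular, distinct structures on a set have distinct images.
Also, the endomorphisms of $F\R$ are the smooth maps, so $F\R$ is neither discrete nor indiscrete.

\begin{lemma}\label{lem:adj}
If $F$ is reflective then it preserves subspaces.
If $F$ is coreflective then it preserves final structures, and it has a set-preserving right adjoint $G$ such that a map is a morphism $FX\to Y$ if and only if it is a morphism $X\to GY$.
\end{lemma}

\begin{proof}
A subspace is the equaliser of two maps to $\ind$, every equaliser is a subspace, and right adjoints preserve equalisers.
If $G$ is right adjoint to $F$, then $\Hom(1,GY)\cong\Hom(F1,Y)$ shows that the counit is bijective.
We may therefore take it to be the identity on underlying sets.
This gives the description of $G$, and that description shows that $F$ preserves final structures.
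\end{proof}

\begin{lemma}\label{lem:two}
The object $F\ind$ is not discrete.
If $\B$ is $\Sm$, $\Si$, or $\Si_0$ then $F\ind=\ind$ and $F\two=\two$.
If $\A$ and $\B$ are each $\Sm$ or $\Si$ then $F$ preserves the underlying topologies.
\end{lemma}

\begin{proof}
The identity is not a morphism $F\ind\to F\two$, so $F\ind$ is not discrete and $F\two$ is not indiscrete.
Both admit the transposition of $0$ and $1$ as an automorphism.
Each of the four topologies on $\{0,1\}$ carries exactly one Sikorski structure, and only $\ind$ and $\two$ are symmetric.
This proves the first two assertions.

For the third, let $\Sigma$ be the object on $\{0,1\}$ in which $\{1\}$ is open and $\{0\}$ is not.
Morphisms $X\to\Sigma$ are the indicator maps of open sets.
Now $F\Sigma$ is $\Sigma$ or its transpose.
In the second case the open sets of $F\R$ would be the closed subsets of $\R$, which do not form a topology.
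So $F\Sigma=\Sigma$, and $X$ and $FX$ have the same open sets.
\end{proof}

\subsection{The Real Line}

The next lemma is in substance Stacey's classification of the Fr\"olicher structures on $\R$ invariant under smooth maps \cite[\S8]{St}, which he derives by adapting a proof of Takens \cite{Ta}.
We give a direct proof by the familiar combination of Baire's theorem and convolution.

\begin{lemma}\label{lem:line}
Let $\alpha,\rho\colon\R\to\R$ be non-constant maps such that $\rho\psi\alpha$ is smooth for every smooth $\psi\colon\R\to\R$.
Then $\alpha$ and $\rho$ are smooth.
\end{lemma}

\begin{proof}
Choose $a,b$ with $\rho(a)\ne\rho(b)$.
Given $t$ and a neighbourhood $V$ of $\alpha(t)$, take $\psi$ with $\psi(\alpha(t))=a$ and $\psi=b$ off $V$.
Continuity of $\rho\psi\alpha$ shows that $\alpha$ takes a neighbourhood of $t$ into $V$.
So $\alpha$ is continuous.

Choose $\psi$ so that $\rho\psi\alpha$ is not constant, and put $\tau=\rho\psi$.
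The smooth map $\tau\alpha$ is injective on some compact interval.
Hence $\alpha$ maps this interval homeomorphically onto an interval $E$ on which $\tau$ is continuous and strictly monotone.

Fix $t_0$ and $k\ge1$.
Choose compact intervals $J$ and $S$, with $t_0$ interior to $J$, such that $\alpha(J)+S\subseteq E$.
The function $\tau(\alpha(t)+s)$ is continuous on $J\times S$ and smooth in $t$.
Let $S_m$ be the set of $s\in S$ for which all its divided differences of order $k+1$ in $t\in J$ are bounded by $m$.
These closed sets cover $S$, so one has interior.
Take a non-zero smooth $\eta\ge0$ supported in that interior and put $\tau_\eta(y)=\int\tau(y+s)\eta(s)\,ds$.
Near $\alpha(t_0)$ this is smooth, with derivative $\int\eta(z-y)\,d\tau(z)\ne0$.
The function $\tau_\eta\alpha$ has bounded divided differences of order $k+1$, so it is $C^k$ near $t_0$ \cite[\S12]{KM}.
Hence so is $\alpha$.

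Thus $\alpha$ is smooth, and it has a smooth inverse on some interval.
Taking $\psi$ to be a translation shows that every translate of $\rho$ is smooth on that interval.
\end{proof}

\begin{corollary}\label{cor:line}
Let $X$ be an object with underlying set $\R$ for which every smooth map is an endomorphism.
If $X$ has a non-constant curve and a non-constant function then $X=\R$.
\end{corollary}

\begin{proof}
By the lemma, all curves and functions of $X$ are smooth.
In $\Fr$ this is enough.
A non-constant smooth map is a diffeomorphism on some interval.
Composing on both sides with smooth maps, we find for each point a curve and a function of $X$ which agree with the identity near that point.
By locality, the identity is a morphism $\R\to X$.

In $\Ch$ and $\So$, every plot of $X$ is smooth along smooth curves, so the identity is also a morphism $X\to\R$.
In the remaining categories, the functions $\rho\psi$ from the first paragraph of the proof of Lemma~\ref{lem:line} show that the usual open sets are open in $X$.
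Locality then makes the identity a function on $X$.
\end{proof}

\begin{corollary}\label{cor:smith}
If a Smith space on the set $\R$, with any topology, has $\Ci(\R,\R)$ as its endomorphism monoid, then it is the standard line.
\end{corollary}

\begin{proof}
Otherwise it has only constant curves or only constant functions.
Its functions are then either all the continuous ones or the constants, so every continuous self-map is an endomorphism.
But there is no topology on $\R$ whose continuous self-maps are exactly the smooth maps, by a theorem of Geroch, Kronheimer, and McCarty \cite{GKM}.
\end{proof}

\section{A General Embedding}\label{sec:general}

We now embed $\Ch$ in $\So$.
The idea is to record a plot $p\colon C\to X$ by the curve $pw_C$, where $w_C\colon\R\to C$ is so irregular that no smooth reparametrisation can confuse one record with another.
Coding one structure in another by means of rigid objects, and the study of set-preserving embeddings in general, go back to the Prague school; see \cite{Pu,PT}.
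Very little about Chen spaces is needed, so we work more generally.

\begin{theorem}\label{thm:general}
Let $\A$ be a category of structured sets which has initial structures and in which constant maps are morphisms.
Let $\T$ be a set of at most $2^\cc$ non-empty objects, each with at most $\cc$ points.
Suppose that a map $f\colon X\to Y$ is a morphism whenever $fp$ is a morphism for all morphisms $p\colon T\to X$ with $T\in\T$.
Then there is a set-preserving embedding $\A\to\So$ which preserves finite limits.
\end{theorem}

\begin{lemma}\label{lem:generic}
There are maps $w_T\colon\R\to T$, for $T\in\T$, with the following property.
Let $h_1,\dots,h_k$ be injective smooth functions on an open interval $J$, and let $b_i\in T_i\in\T$.
Suppose that, for $i\ne j$, either $h_i$ and $h_j$ are nowhere equal, or $h_i=h_j$ and $T_i\ne T_j$.
Then there is $x\in J$ with $w_{T_i}(h_i(x))=b_i$ for all $i$.
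\end{lemma}

\begin{proof}
The Hewitt--Marczewski--Pondiczery theorem \cite[2.3.15]{En} says that a product of at most $2^\cc$ spaces of density at most $\cc$ has density at most $\cc$.
So there is a subset $\Delta\subseteq\prod_{T\in\T}T$, of cardinality at most $\cc$, in which any finitely many coordinates can be prescribed.

Consider the lists $(J;h_1,\dots,h_k;d_1,\dots,d_k)$ in which the $h_i$ are injective smooth functions on $J$, no two of which agree anywhere, and $d_i\in\Delta$.
There are $\cc$ of them, and we well-order them so that each has fewer than $\cc$ predecessors.
We define $w\colon\R\to\Delta$ by recursion, at finitely many points for each list.
When a list is reached, $w$ has been defined at fewer than $\cc$ points.
As the $h_i$ are injective, there is $x\in J$ such that $w$ is not yet defined at any $h_i(x)$.
Set $w(h_i(x))=d_i$.
At the end, extend $w$ arbitrarily to $\R$.

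Let $w_T$ be the $T$-coordinate of $w$.
To obtain the stated property, group together the indices with the same $h_i$, and choose for each group an element of $\Delta$ with the required coordinates.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Call a map
\[
W=(w_{T_1}h_1,\dots,w_{T_k}h_k)\colon V\to T_1\times\dots\times T_k
\]
a \emph{code} if $V$ is open in a Euclidean space and the $h_i\colon V\to\R$ are smooth.
We allow $k=0$.
Give its image $K_W$ the structure of a subspace of the product in $\A$.
Let the plots of $FX$ be the maps which are locally of the form $qW$, with $W$ a code and $q\colon K_W\to X$ a morphism.
Precomposing a code with a smooth map gives a code with smaller image.
So $FX$ is a Souriau space, and $F$ is a set-preserving functor.

If $qW$ takes values in a subspace of $X$ then so does $q$, because $K_W$ is the image of $W$.
So $F$ preserves subspaces, and hence equalisers.
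If $W$ and $W'$ are codes on $V$ then $(W,W')$ is a code whose image lies in $K_W\times K_{W'}$.
So $F$ preserves binary products.
It clearly preserves the terminal object.

It remains to prove fullness.
Let $f\colon FX\to FY$ be a morphism, and let $p\colon T\to X$ be a morphism with $T\in\T$.
Then $pw_T$ is a plot of $FX$.
So on some open interval $J$ we have $fpw_T=qW$, with $W$ a code as above and $q\colon K_W\to Y$ a morphism.
Put $T_0=T$ and $h_0=\mathrm{id}$.
Shrink $J$ so that each of $h_0,\dots,h_k$ is constant or injective, and any two are either equal or nowhere equal.

Fix a base point in each member of $\T$, and define $s\colon T\to T_1\times\dots\times T_k$ by
\[
s_i(a)=\begin{cases}
a&\text{if }(T_i,h_i)=(T_0,h_0),\\
\text{the value of }w_{T_i}h_i&\text{if $h_i$ is constant},\\
\text{the base point of }T_i&\text{otherwise}.
\end{cases}
\]
Each component is an identity or a constant, so $s$ is a morphism.
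Apply Lemma~\ref{lem:generic} to the distinct pairs $(T_i,h_i)$ with $h_i$ injective.
For each $a\in T$ it gives $x\in J$ with $w_T(x)=a$ and $W(x)=s(a)$.
Hence $s$ takes values in $K_W$ and $fp=qs$.
So $fp$ is a morphism for every $p$, and therefore $f$ is a morphism.
\end{proof}

\begin{corollary}\label{cor:chen}
There is an embedding $\Ch\to\So$ which preserves finite limits.
\end{corollary}

\begin{proof}
Let $\T$ consist of the non-empty convex subsets of Euclidean spaces.
\end{proof}

The irregularity of the maps $w_T$ cannot be avoided.

\begin{proposition}\label{prop:wild}
For every embedding $F\colon\Ch\to\So$, the space $F\R$ has a discontinuous plot.
\end{proposition}

\begin{proof}
Suppose not.
The coordinates are morphisms $F(\R^2)\to F\R$, so the plots of $F(\R^2)$ are continuous and there are at most $\cc$ of them.
Hence there are at most $2^\cc$ Chen structures on $\R^2$ whose plots are all smooth.
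We shall produce $2^{2^\cc}$.

Take a point $e$ of the unit circle and disjoint arcs $J_n$ of the circle converging to $e$.
Choose bijections $\beta_n\colon\R\times\{0,1\}\to J_n$.
For $\sigma\colon\R\to\{0,1\}$, let $C_\sigma$ be the union of the open unit disc, the point $e$, and the images of the graph of $\sigma$ under all the $\beta_n$.
This set is convex.
If $\sigma\ne\sigma'$ then no neighbourhood of $e$ in $C_\sigma$ is contained in $C_{\sigma'}$.

For a set $S$ of such maps $\sigma$, give $\R^2$ the final Chen structure for the inclusions of the $C_\sigma$ with $\sigma\in S$.
Its plots are smooth.
Looking near $e$, we see that the inclusion of $C_\sigma$ is a plot if and only if $\sigma\in S$.
So these structures are all different.
\end{proof}

\section{The Obstructions}\label{sec:diff}

\begin{proposition}\label{prop:none}
There is no embedding
\begin{enumerate}
\item of $\So$ in $\Si$;
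\item of $\Sm$ or of $\Si_0$ in $\So$;
\item of $\Si_0$ in $\Sm$;
\item of $\Sm$ in $\Si_0$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) There are four Sikorski structures on $\{0,1\}$, and there are at least five Souriau structures.
Indeed, as plots we may take the locally constant maps, the maps $P$ with $P^{-1}(0)$ open, those with $P^{-1}(1)$ open, the Borel maps, or all maps.

(2) Take a set with more than $\cc$ points and a distinguished point $\infty$.
Let every other point be isolated, and let the neighbourhoods of $\infty$ be the sets containing it whose complements have at most $\cc$ points.
With all its continuous functions, this is an object $X$ of both $\Sm$ and $\Si_0$.
It differs from the discrete object $X_d$ on the same set.

Let $F$ be an embedding in $\So$ and let $P$ be a plot of $FX$.
The image of $P$ has at most $\cc$ points.
The map $r\colon X\to X_d$ which fixes these points and sends all others to $\infty$ is therefore locally constant, and so a morphism.
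Hence $P=rP$ is a plot of $FX_d$.
Thus the identity is a morphism $FX\to FX_d$, although it is not a morphism $X\to X_d$.

(3) An embedding $F$ would have $F\R=\R$, by Corollary~\ref{cor:smith}.
So $X$ and $FX$ would have the same curves and the same functions.
Take $X=\Q$, as a subspace of $\R$ in $\Si_0$.
Its curves are constant, so every continuous real function on $F\Q$ is a function of that Smith space.
The inclusion $\Q\to\R$ is a function on $F\Q$, hence so is its absolute value.
But $|x|$ does not agree on $\Q$ near $0$ with a smooth function.

(4) There are four structures on $\{0,1\}$ in $\Sm$ and only two in $\Si_0$.
\end{proof}

These account for all thirteen dashes in Table~\ref{tab}.
Since $\So$ embeds in $\Ch$, and $\Fr$ and $\Sm$ embed in $\Si$, part (1) excludes embeddings of $\So$ or $\Ch$ in $\Fr$, $\Sm$, or $\Si$.
Since $\Fr$ and $\Ch$ embed in $\So$, part (2) excludes embeddings of $\Sm$ or $\Si$ in $\Fr$, $\So$, or $\Ch$.
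Part (3) excludes an embedding of $\Si$ in $\Sm$.

\begin{remark}
The last proof in \cite[\S8]{St} lists only two Chen or Souriau structures on $\{0,1\}$.
As we saw in (1), there are more.
The conclusion drawn there is unaffected.
\end{remark}

\section{Adjunctions}\label{sec:adj}

\subsection{Reflective Embeddings}

By the \emph{test objects} of $\So$ we mean the spaces $\R^n$, and by those of $\Ch$ the non-empty convex sets.
Each has a standard structure in $\Fr$, $\So$, and $\Ch$, namely that of a subspace of a Euclidean space.

\begin{proposition}\label{prop:refl}
Let $\A$ be $\Fr$, $\So$, or $\Ch$, let $\B$ be $\So$ or $\Ch$, and let $F\colon\A\to\B$ be a reflective embedding.
Then $(\A,\B)\ne(\Ch,\So)$.
Moreover, for each test object $T$ of $\B$, the plots $T\to FX$ are exactly the morphisms $T\to X$ in $\A$.
\end{proposition}

\begin{proof}
Let $L$ be the left adjoint.
We first show that the unit $\eta\colon T\to FLT$ is bijective.
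Let $A\subseteq LT$ be its image.
By Lemma~\ref{lem:adj}, $\eta$ is a morphism to $FA$.
By its universal property the identity of $LT$ factors through $A$, so $\eta$ is onto.
Suppose that $\eta$ identifies two points of $T$.
Then every plot $T\to F\R$ identifies them.
These two points can be sent to any two points of any test object by a smooth map, so every plot of $F\R$ from a test object is constant.
This is impossible, as $F\R$ is not discrete.

We may therefore regard $LT$ as a structure $T_L$ on the set $T$, with the following properties.
\begin{enumerate}
\item[(a)] The plots $T\to FX$ are the morphisms $T_L\to X$.
\item[(b)] A smooth map $T\to T'$ of test objects is a morphism $T_L\to T'_L$.
\item[(c)] Every $X$ has the final structure for the family of all morphisms $T_L\to X$.
\end{enumerate}
Here (c) follows from (a) and the fullness of $F$.

As $F\R$ is not discrete, it has a non-constant curve, so $\R_L$ has a non-constant function by (a).
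If $\R_L$ had only constant curves then so would every $T_L$, by (b) applied to the coordinates.
Then every $T_L$ would be discrete and $F\R$ would be indiscrete.
So Corollary~\ref{cor:line} gives $\R_L=\R$.
By (a), the curves of $F\R$ are smooth, and therefore all its plots are smooth.
Proposition~\ref{prop:wild} now shows that $(\A,\B)\ne(\Ch,\So)$.

It remains to prove that $T_L=T$.
The coordinates are morphisms $T_L\to\R_L=\R$, so the identity is a morphism $T_L\to T$.
By (b), every smooth curve in $T$ is a curve of $T_L$.
If $\A=\Fr$, this finishes the proof.

Otherwise, let $E$ be a test object of $\A$.
It is also one of $\B$.
By (c), the identity of $E$ is locally of the form $rs$, where $s$ is a plot of some $T'_L$ and $r\colon T'_L\to E$ is a morphism.
The map $r$ takes smooth curves to smooth curves, so it is smooth.
By (b) it is a morphism $T'_L\to E_L$.
Hence the identity of $E$ is a plot of $E_L$.
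By (b) again, every smooth map $E\to T$ is a plot of $T_L$.
So the identity is a morphism $T\to T_L$.
\end{proof}

\begin{proposition}\label{prop:norefl}
There is no reflective embedding of $\Fr$ in $\Sm$, $\Si$, or $\Si_0$, and none of $\Sm$ in $\Si$.
\end{proposition}

\begin{proof}
Let $F$ be a reflective embedding of $\Fr$ in one of the three categories.
Let $A$ be either of the subspaces $\Q$ and $(\R\smallsetminus\Q)\cup\{0\}$ of $\R$.
It is a discrete Fr\"olicher space, so every map $FA\to F\two=\two$ is a morphism.
By Lemma~\ref{lem:adj}, $A$ is discrete in the topology of $F\R$.
The two sets cover $\R$ and both contain $0$, so $0$ is isolated in $F\R$.
Translations are automorphisms, so $F\R$ is discrete, which is impossible.

Now let $F\colon\Sm\to\Si$ be reflective.
By Lemma~\ref{lem:two}, $F\R$ has the usual topology.
Not every continuous map is an endomorphism, so $F\R$ has a non-constant function $g$.
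Choose $b_n\to a$ with $g(b_n)\ne g(a)$.
Choose disjoint closed intervals $J_n\subseteq(0,1)$ with irrational endpoints, converging to $0$.
Define $f\colon\Q\to\R$ to be $b_n$ on $J_n$ and $a$ elsewhere.
This map is continuous, so it is a function on the Smith subspace $\Q$ of $\R$.
Hence $gf$ is a function on $F\Q$, which is a Sikorski subspace of $F\R$.
So $gf$ agrees near $0$ with a continuous function on $\R$.
But it has a jump at each end of each $J_n$.
\end{proof}

\subsection{Coreflective Embeddings}

\begin{proposition}\label{prop:nocorefl}
There is no coreflective embedding of $\Ch$ in $\So$, none of $\Fr$ in $\So$, $\Ch$, $\Sm$, or $\Si$, and none of $\Si_0$ in $\Si$.
\end{proposition}

\begin{proof}
Let $F$ be a coreflective embedding of $\Ch$ or $\Fr$ in $\So$ or $\Ch$.
For $x\in\R$ and an open interval $V$ containing $x$, the line has the final structure for the inclusions of $V$ and $\R\smallsetminus\{x\}$.
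By Lemma~\ref{lem:adj}, a plot of $F\R$ which takes the value $x$ at some point takes values in $V$ near that point.
So the plots of $F\R$ are continuous.
By Proposition~\ref{prop:wild}, this rules out $\Ch\to\So$.

In $\Fr$ and in $\Si_0$, the space $\ind$ has the final structure for the indicator map $\chi_A\colon\R\to\{0,1\}$ of any non-empty proper subset $A$.
This is because $\chi_A$ is not continuous.

For an embedding of $\Fr$ in $\So$ or $\Ch$, take $A=\{0\}$.
Every plot $P$ of $F\ind$ is then locally of the form $\chi_AP'$ with $P'$ continuous, so $P^{-1}(1)$ is closed.
By symmetry $P^{-1}(0)$ is closed too.
So $F\ind$ is discrete, contrary to Lemma~\ref{lem:two}.

For an embedding in $\Sm$ or $\Si$, each $\chi_A\colon F\R\to F\ind=\ind$ is a topological quotient map.
So no such $A$ is open, and $F\R$ is indiscrete, which is impossible.
\end{proof}

\begin{proposition}\label{prop:corefl}
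The only coreflective embedding $\Sm\to\Si$ is the inclusion.
\end{proposition}

\begin{proof}
Let $F$ be one, with right adjoint $G$ as in Lemma~\ref{lem:adj}.
It preserves topologies, and the functions on $FX$ are the morphisms $X\to G\R$.
Every smooth map is an endomorphism of $G\R$.
As in the proof of Proposition~\ref{prop:norefl}, $F\R$ has a non-constant function, so $G\R$ has a non-constant curve.

Suppose that $G\R$ has only constant functions.
Then every continuous map to it is a morphism, so $FX$ depends only on the topology of $X$.
This is impossible, since the usual topology of $\R$ carries more than one Smith structure.
Hence $G\R=\R$ by Corollary~\ref{cor:line}, and $FX$ has the same functions as $X$.
\end{proof}

Theorem~\ref{thm:table} follows from Section~\ref{sec:cats}, Corollary~\ref{cor:chen}, Section~\ref{sec:diff}, and Propositions~\ref{prop:refl}--\ref{prop:nocorefl}.
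The uniqueness statements in Theorem~\ref{thm:unique} are Propositions~\ref{prop:refl} and~\ref{prop:corefl}.

\section{A Contrived Coreflection}\label{sec:contrived}

The last statement of Theorem~\ref{thm:unique} follows from the next result, since $E^-F$ is then a coreflective embedding different from $E^-$.

\begin{theorem}\label{thm:contrived}
There is a coreflective embedding $F\colon\So\to\So$ with $F\R\ne\R$.
\end{theorem}

We again replace plots by their composites with an irregular curve.
As we saw in the proof of Proposition~\ref{prop:nocorefl}, the curve now has to be continuous.
It will be the composite of a staircase, which resists reparametrisation, and a space-filling curve.

\subsection{The Staircase}

Define $N_1=1$, $\ell_1=1$, and
\[
M_t=2N_t+1,\qquad N_{t+1}=N_t+2M_t,\qquad \ell_{t+1}=\ell_t/(4tM_t).
\]
We define compact intervals $B_t$ of length $\ell_t$, called \emph{blocks}, starting from $B_1=[0,1]$.
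The \emph{children} of $B_t$ are the $2M_t$ blocks $B_r$ with $N_t<r\le N_{t+1}$.
They are placed in $B_t$ from left to right with equal gaps, the first and last containing the endpoints of $B_t$.
Their total length is at most $\ell_t/2$, so the gaps are longer than $t\ell_{t+1}$.
Let
\[
K=\bigcap_t(B_t\cup\dots\cup B_{N_t}).
\]
This set is closed and nowhere dense.

We prescribe values of a function $v$ at the endpoints of the blocks, beginning with $v(0)=0$ and $v(1)=1$.
If the values for $B_t$ are $(a,b)$, and $\mu=(a+b)/2$, then those for its children are
\[
\underbrace{(a,\mu),(\mu,a),\dots,(a,\mu)}_{M_t},\quad
\underbrace{(\mu,b),(b,\mu),\dots,(\mu,b)}_{M_t}.
\]
The piecewise linear interpolations for successive generations converge uniformly.
Their limit is a continuous $v\colon\R\to[0,1]$ which is constant on the closure of each component of $\R\smallsetminus K$.
It maps each block onto the closed interval between the values at its endpoints.

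Fix a map $\phi$ from $[0,1]$ to any set, and call a block \emph{active} if $\phi v$ is not constant on it.
A map which is not constant on a closed interval is not constant on one of its closed halves.
So an active block $B_t$ has at least $M_t$ active children.

\begin{lemma}\label{lem:stair}
\begin{enumerate}
\item If an open interval contains no active block then $\phi v$ is constant on it.
\item Let $h$ be smooth on a compact interval $J$, and suppose that $\phi vh=\phi'v$ on $J$ for some map $\phi'$.
If $h(J)$ contains an active block then $h$ has a fixed point in $J$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A compact subinterval is covered by finitely many blocks of some late generation, all inside the given interval, together with the closures of the components of the complement of that generation.
On each of these closed intervals $\phi v$ is constant.

(2) Let $B_t\subseteq h(J)$ be active, with $t$ greater than the Lipschitz constant of $h$.
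For each active child $D$ of $B_t$ there is a subinterval of $J$ which $h$ maps onto $D$.
On it $\phi'v$ is not constant, so it contains a point $x_D$ of $K$.
Thus $x_D\in K\cap J$ and $h(x_D)\in D$.

The set $K$ is covered by $B_t$ and the blocks $B_r$ with $t<r\le N_t$.
For such $r$, the set $h(B_r\cap J)$ has diameter less than $t\ell_{t+1}$, so it meets at most one child of $B_t$.
As $M_t>N_t$, some $x_D$ lies in $B_t$.
So there is $x\in B_t\cap J$ with $h(x)\in B_t$.

Apply this to a nested sequence of active blocks in $h(J)$.
The point to which they shrink lies in $J$ and is fixed by $h$.
\end{proof}

\subsection{The Space-Filling Curve}

Peano's curve in dimension $k$ maps $[0,1]$ continuously onto the unit cube, taking each \emph{standard interval} $[i3^{-jk},(i+1)3^{-jk}]$ onto a cube of side $3^{-j}$; see \cite{Mi}.
Define $\gamma\colon[0,1]\to\R^{\mathbb N}$ as follows.
Put $\gamma(0)=0$.
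On $[2^{-k},2^{-k+1}]$, let $\gamma$ run linearly from $0$ to a corner of the cube $[-2^{-k},2^{-k}]^k\times\{0\}$, fill that cube by Peano's curve, and return linearly to $0$.
Let $\gamma_m\colon[0,1]\to\R^m$ consist of the first $m$ coordinates.
It is continuous.

\begin{lemma}\label{lem:peano}
Let $E\subseteq(0,1)$ be a non-empty open interval with endpoint $s$.
If $s=0$ then $\gamma_m(E)$ is a neighbourhood of $0$.
If $s\ne0$ then there is a smooth $\theta\colon\R\to\R^m$ with $\theta(0)=\gamma_m(s)$ and $\theta((0,1])\subseteq\gamma_m(E)$.
\end{lemma}

\begin{proof}
The first statement is clear.
For the second, shrink $E$ so that $\gamma$ is linear on it or follows a single Peano curve.
The linear case is trivial.

In the other case, consider for each large $j$ the endpoint of a standard interval of level $j$ which lies in $E$ and is nearest to $s$.
Consecutive such points are separated by fewer than $3^k$ standard intervals of level $j+1$.
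So there is a monotone sequence $s_i\to s$ in $E$, converging geometrically, in which consecutive terms bound a standard interval.
Cubes are convex, so the polygon through the points $\gamma_m(s_i)$ lies in $\gamma_m(E)$.
Its vertices converge geometrically to $\gamma_m(s)$.
The special curve lemma \cite[2.8]{KM} says that a polygon whose vertices converge faster than any power of $1/i$ has a smooth parametrisation which passes through the $i$th vertex at time $1/i$ and through the limit at time $0$.
This is the required $\theta$.
\end{proof}

\subsection{The Functor}

\begin{proof}[Proof of Theorem~\ref{thm:contrived}]
Put $w_m=\gamma_mv\colon\R\to\R^m$.
Let the plots of $FX$ be the maps which are locally of the form $qw_mh$, where $q\colon\R^m\to X$ is a plot of $X$ and $h$ is a smooth real function.
This defines a set-preserving functor.
The plot $w_1$ of $F\R$ is not constant, but it is locally constant on a dense open set.
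So it is not smooth, and $F\R\ne\R$.

Let the plots $U\to GY$ be the morphisms $FU\to Y$.
These satisfy the locality axiom, because the plots of $FU$ are continuous, and those with values in an open subset $U'$ are plots of $FU'$.
The other axioms are immediate.
A map $f$ is a morphism $FX\to Y$, and likewise a morphism $X\to GY$, exactly when $fqw_m$ is a plot of $Y$ for all plots $q\colon\R^m\to X$.
So $G$ is right adjoint to $F$.

To prove that $F$ is full, we must show that every plot of $GFX$ is a plot of $X$.
By locality, it is enough to take a plot $g\colon\R^n\to GFX$ and show that it is a plot of $X$ near $0$.
On a neighbourhood of $0$ in $\R$ we have
\[
gw_n=qw_mh
\]
with $q$ a plot of $X$ and $h$ smooth.
Composing $g$ or $q$ with a coordinate projection, we may assume that $n=m$.
Write $w=w_m$, and define active blocks using $\phi=q\gamma_m$.

Let $D_k$ be the second block from the left in the $k$th generation below $B_1$.
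These blocks converge to $0$ and do not contain it, and $v(D_k)=[0,2^{-k}]$.
So each $w(D_k)$ is a neighbourhood of $0$ in $\R^m$.
We consider only those $k$ for which $D_k$ lies in the neighbourhood above.

\smallskip
\emph{Case 1: some $h(D_k)=[c,d]$ contains no active block.}
If $c=d$ then $g$ is constant on $w(D_k)$, and we are done.
Otherwise $qw$ takes a constant value $y$ on $(c,d)$, by Lemma~\ref{lem:stair}(1).
On $w(D_k)$, the only values of $g$ other than $y$ are among $qw(c)$ and $qw(d)$.
Each such value is taken on a compact set, the image under $w$ of the part of $D_k$ sent by $h$ to the corresponding endpoints.

If $g(0)=y$, it follows that $g$ is constant near $0$.
If not, then $g(0)=qw(e)\ne y$ for some $e\in\{c,d\}$.
There is then a compact set $Z$ such that, near $0$, the map $g$ equals $qw(e)$ on $Z$ and $y$ off $Z$.
Put $s=v(e)$.
On the interval $v((c,d))$ we have $q\gamma_m=y$.
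This interval therefore omits $s$, but it has $s$ in its closure.
We apply Lemma~\ref{lem:peano} to its interior $E$.
We cannot have $s=0$, for then $\gamma_m(s)\in\gamma_m(E)$.
So there is a smooth $\theta$ with $q\theta(0)=qw(e)$ and $q\theta=y$ on $(0,1]$.
Choose a smooth $\beta\colon\R^m\to[0,1]$ with zero set $Z$.
Then $g=q\theta\beta$ near $0$, and this is a plot of $X$.

\smallskip
\emph{Case 2: every $h(D_k)$ contains an active block.}
By Lemma~\ref{lem:stair}(2), $h$ has a fixed point in every $D_k$.
Hence $h(0)=0$ and $h'(0)=1$.
Choose a fixed point $z>0$ such that $h$ is strictly increasing on $[0,z]$.

Let $(a,b)$ be a component of the set of points of $[0,z]$ which are not fixed.
Then $h$ maps $(a,b)$ homeomorphically onto itself.
By Lemma~\ref{lem:stair}(2), $(a,b)$ contains no active block, so $qw$ is constant on it.
Thus $qwh=qw$ on $(a,b)$, and so on all of $[0,z]$.
Therefore $g=q$ on $w([0,z])$, which is a neighbourhood of $0$.
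\end{proof}

\section{More on the Real Line}\label{sec:line}

The Smith case of Theorem~\ref{thm:line} is Corollary~\ref{cor:smith}.
With $F$ as in Theorem~\ref{thm:contrived}, the spaces $F\R$ and $E^+F\R$ are pseudo-$\R$s in $\So$ and $\Ch$ which differ from the standard ones.
By Corollary~\ref{cor:line}, a pseudo-$\R$ isomorphic to the standard one is equal to it.
So only Sikorski spaces remain.

Here we adjoin to the smooth functions a lacunary series of Weierstrass type, whose terms are localised so that different points can be examined separately.
Put
\[
\sigma(t)=\cos t+\cos(2t+1).
\]
This has period $2\pi$, and $\sigma(0)-\sigma(\pi)=2$.
The functions $\cos t$ and $\cos(2t+1)$ have no common zero, and nor do $\sin t$ and $\sin(2t+1)$.
Hence, for each $\theta$, we have $\sigma^{(j)}(\theta)\ne0$ for all large $j$.

Choose compactly supported smooth functions $\chi_n\colon\R\to[0,1]$ with the following property.
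For each point and each neighbourhood of it, some function supported in that neighbourhood and equal to $1$ near the point occurs infinitely often in the sequence.
Let $\eps_n=1/n!$ and
\[
u(y)=\sum_{n\ge1}\eps_n\chi_n(y)\sigma(\lambda_ny).
\]
The $\lambda_n$ are chosen recursively so that $\lambda_n\eps_n\ge n(1+\Lip\chi_n+\Lip u_n)$, where $u_n$ is the sum of the terms before the $n$th.
Estimating the earlier terms, the $n$th term, and the later terms separately gives, for each fixed $T$,
\begin{equation}\label{eq:u}
u(y')-u(y)=\eps_n\chi_n(y)\bigl(\sigma(\lambda_ny')-\sigma(\lambda_ny)\bigr)+o(\eps_n)
\end{equation}
uniformly for $|y'-y|\le T/\lambda_n$.
As $\lambda_n\eps_n\to\infty$, the continuous function $u$ is not smooth.

Let $X$ be $\R$, with its usual topology, together with the functions which are locally of the form
\[
G\bigl(x,u(\phi_1(x)),\dots,u(\phi_k(x))\bigr)
\]
for smooth $G$ and $\phi_i$.
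This is an object of $\Si_0$, and it is not the standard line.

\begin{proposition}\label{prop:sik}
The endomorphisms of $X$ are exactly the smooth maps.
\end{proposition}

\begin{proof}
Smooth maps are clearly endomorphisms.
Let $f$ be an endomorphism and fix $x_0$.
Then $f$ is continuous, and $uf=G(x,u\phi_1,\dots,u\phi_k)$ on a compact interval $J$ with $x_0$ in its interior.
Let $a_i(x)$ be the partial derivative of $G$ with respect to the argument $u\phi_i$, evaluated at $(x,u\phi_1(x),\dots,u\phi_k(x))$.
It is continuous in $x$.
By \eqref{eq:u} and Taylor's theorem, for each fixed $T$,
\begin{equation}\label{eq:f}
uf(x')-uf(x)=\eps_n\sum_i a_i(x)\chi_n(\phi_i(x))
\bigl(\sigma(\lambda_n\phi_i(x'))-\sigma(\lambda_n\phi_i(x))\bigr)+o(\eps_n)
\end{equation}
uniformly for $x,x'\in J$ with $|x'-x|\le T/\lambda_n$.
The sum is at most $C\lambda_n|x'-x|$ in absolute value, with $C$ independent of $n$ and $T$.

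\smallskip
\emph{The map $f$ is Lipschitz near $x_0$.}
Shrink $J$ so that $\chi_n=1$ on $f(J)$ for infinitely many $n$, and consider only such $n$.
Suppose that $|f(b)-f(a)|>M(b-a)$ for some $a<b$ in $J$ and $M>0$.
Between $f(a)$ and $f(b)$ lie $\lfloor M(b-a)\lambda_n/2\pi\rfloor$ consecutive intervals of length $2\pi/\lambda_n$.
The times at which $f$ first reaches their endpoints subdivide $[a,b]$.
So, for large $n$, some subinterval of length at most $4\pi/(M\lambda_n)$ has an image containing one of them.
In this subinterval there are $x,x'$ with
\[
|f(x')-f(x)|\le2\pi/\lambda_n,\qquad \sigma(\lambda_nf(x'))-\sigma(\lambda_nf(x))=2.
\]
Comparing \eqref{eq:u} with \eqref{eq:f} gives $2\le4\pi C/M+o(1)$.
Hence $M\le2\pi C$.

\smallskip
\emph{The coefficients satisfy an integrality condition.}
Let $x$ be an interior point of $J$ at which $f$ is differentiable.
For real $y$ and $c$, put
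\[
S(y,c)=\{i:\phi_i(x)=y,\ \phi_i'(x)=c\}.
\]
Let $\delta(y,c)$ be $1$ if $(f(x),f'(x))=(y,c)$, and $0$ otherwise.
We claim that
\begin{equation}\label{eq:int}
\sum_{i\in S(y,c)}a_i(x)=\delta(y,c)\qquad\text{for }c\ne0.
\end{equation}

Fix $y$, and write $A_c$ for the difference of the two sides.
Only finitely many $A_c$ are non-zero.
There are infinitely many $n$ for which $\chi_n$ is $1$ at $y$ and vanishes at all other points among $f(x),\phi_1(x),\dots,\phi_k(x)$.
Along a subsequence of these, $\lambda_ny$ converges to some $\theta$ modulo $2\pi$.
Put $x'=x+t/\lambda_n$ in \eqref{eq:f}, expand the left side by \eqref{eq:u}, divide by $\eps_n$, and pass to the limit.
We obtain
\[
\sum_cA_c\bigl(\sigma(\theta+ct)-\sigma(\theta)\bigr)=0\qquad\text{for all }t.
\]
Differentiating at $t=0$ gives $\sum_cA_cc^j=0$ for all large $j$.
By Vandermonde's determinant, $A_c=0$ for $c\ne0$.
This proves \eqref{eq:int}.

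\smallskip
\emph{The map $f$ is smooth near $x_0$.}
There are finitely many subsets $S$ of $\{1,\dots,k\}$, and the $a_i$ are continuous.
So $x_0$ has a neighbourhood in which, for every $S$,
\[
\sum_{i\in S}a_i(x)\in\{0,1\}\quad\text{implies}\quad\sum_{i\in S}a_i(x)=\sum_{i\in S}a_i(x_0).
\]
In this neighbourhood \eqref{eq:int} remains true with $a_i(x_0)$ in place of $a_i(x)$.
Multiplying by $c$ and summing over $y$ and $c$, we find that
\[
f'(x)=\sum_ia_i(x_0)\phi_i'(x)
\]
wherever $f$ is differentiable.
As $f$ is Lipschitz, it differs near $x_0$ from the smooth function $\sum_ia_i(x_0)\phi_i$ by a constant.
\end{proof}

This completes the proof of Theorem~\ref{thm:line}.

\section{Topology}\label{sec:top}

In \cite{BKW,KW}, as in much of the literature, the category of Sikorski spaces is $\Si_0$ rather than $\Si$.
The results above also settle the existence questions for that category.

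\begin{theorem}
Among the five categories of Table~\ref{tab}, only $\Fr$ embeds in $\Si_0$, and $\Si_0$ embeds only in $\Si$.
There is a coreflective embedding $\Fr\to\Si_0$, unique up to isomorphism, and no reflective one.
There is a reflective embedding $\Si_0\to\Si$, and no coreflective one.
The category $\Si_0$ contains a non-standard pseudo-$\R$.
\end{theorem}

\begin{proof}
The usual embedding $\Fr\to\Si_0$ is coreflective: its right adjoint sends a Sikorski space to the Fr\"olicher space with the same curves \cite[\S2]{BKW}.
The inclusion $\Si_0\to\Si$ is reflective: its left adjoint replaces the topology by the one that the functions induce.
Proposition~\ref{prop:none} excludes the other embeddings, as at the end of Section~\ref{sec:diff}.
Propositions~\ref{prop:norefl} and~\ref{prop:nocorefl} exclude the other adjoints.
The pseudo-$\R$ is that of Proposition~\ref{prop:sik}.

For uniqueness, let $F\colon\Fr\to\Si_0$ have right adjoint $G$ as in Lemma~\ref{lem:adj}.
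The functions on $FX$ are the morphisms $X\to G\R$.
If $G\R$ had only constant curves then $F\R$ would be indiscrete.
If it had only constant functions then $F\R$ would be discrete.
So $G\R=\R$ by Corollary~\ref{cor:line}, and $FX$ has the same functions as $X$.
\end{proof}

We have not determined whether the reflective embedding $\Si_0\to\Si$, which compares the two conventions with each other, is unique.

\begin{thebibliography}{GKM71}

\bibitem[BKW]{BKW}
A.~Batubenge, Y.~Karshon, and J.~Watts.
Diffeological, Fr\"olicher, and differential spaces.
arXiv:1712.04576.

\bibitem[Bom67]{Bo}
J.~Boman.
Differentiability of a function and of its compositions with functions of one variable.
\emph{Math. Scand.}, 20:249--268, 1967.

\bibitem[Che77]{Ch}
K.-T. Chen.
Iterated path integrals.
\emph{Bull. Amer. Math. Soc.}, 83:831--879, 1977.

\bibitem[Eng89]{En}
R.~Engelking.
\emph{General Topology}. Second edition, Heldermann, Berlin, 1989.

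\bibitem[Fr\"o82]{Fr}
A.~Fr\"olicher.
Smooth structures.
In \emph{Category Theory (Gummersbach, 1981)}, Lecture Notes in Math. 962, pages 69--81. Springer, 1982.

\bibitem[GKM71]{GKM}
R.~Geroch, E.~Kronheimer, and G.~McCarty.
No topologies characterize differentiability as continuity.
\emph{Proc. Amer. Math. Soc.}, 28:273--274, 1971.

\bibitem[KW]{KW}
Y.~Karshon and J.~Watts.
Smooth maps on convex sets.
arXiv:2212.06917.

\bibitem[KM97]{KM}
A.~Kriegl and P.~W. Michor.
\emph{The Convenient Setting of Global Analysis}.
Math. Surveys Monogr. 53, American Mathematical Society, 1997.

\bibitem[Mil80]{Mi}
S.~C. Milne.
Peano curves and smoothness of functions.
\emph{Adv. in Math.}, 35:129--157, 1980.

\bibitem[Pul68]{Pu}
A.~Pultr.
On full embeddings of concrete categories with respect to forgetful functors.
\emph{Comment. Math. Univ. Carolinae}, 9:281--305, 1968.

\bibitem[PT80]{PT}
A.~Pultr and V.~Trnkov\'a.
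\emph{Combinatorial, Algebraic and Topological Representations of Groups, Semigroups and Categories}.
North-Holland, 1980.

\bibitem[Sik72]{Si}
R.~Sikorski.
Differential modules.
\emph{Colloq. Math.}, 24:45--79, 1971/72.

\bibitem[Smi66]{Sm}
J.~W. Smith.
The de Rham theorem for general spaces.
\emph{T\^ohoku Math. J. (2)}, 18:115--137, 1966.

\bibitem[Sou80]{So}
J.-M. Souriau.
Groupes diff\'erentiels.
In \emph{Differential Geometrical Methods in Mathematical Physics}, Lecture Notes in Math. 836, pages 91--128. Springer, 1980.

\bibitem[Sta11]{St}
A.~Stacey.
Comparative smootheology.
\emph{Theory Appl. Categ.}, 25(4):64--117, 2011.
References are to the version arXiv:0802.2225.

\bibitem[Tak79]{Ta}
F.~Takens.
Characterization of a differentiable structure by its group of diffeomorphisms.
\emph{Bol. Soc. Brasil. Mat.}, 10:17--25, 1979.

\end{thebibliography}

\end{document}
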